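# Mechanisms that respect improvement in exchange markets: Can sprucing up your home be made safe?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mechanism for an exchange market *respects improvement* if an agent never loses when her house becomes more attractive to others. We show that under any bound on the length of trading cycles, no deterministic mechanism with this property can guarantee even one exchange. Our main result is that lotteries remove this barrier for pairwise exchange, and hence for roommates and marriage markets. We construct an individually rational mechanism that respects improvement, is strategy-proof for *all* agents, and matches in expectation an $\Omega(1/\log^4 n)$ fraction of the largest possible number of agents. Both incentive properties hold exactly, in the sense of stochastic dominance, at every preference profile. For housing markets with ties and unrestricted cycles, we give a deterministic polynomial-time mechanism that respects improvement, is strategy-proof, and selects a Pareto-efficient core allocation.

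## 1. Introduction.

In a housing market of Shapley and Scarf [24], each agent owns one indivisible house and trades it without money. In kidney exchange, the agents are patients and the houses are their donors. A patient may be able to recruit a younger donor, or one compatible with more recipients. A well-designed program should never punish her for doing so.

Schlotter, Biró and Fleiner [22] proved that the *best* house an agent can receive in the core does not get worse when her own house improves. They proved the same for stable matchings in the roommates model with strict preferences, provided that a stable matching still exists. These theorems compare sets of outcomes. A clearinghouse has to choose a single outcome, and it cannot choose the best one for every agent at once. What a patient needs is a guarantee about the rule that is actually used.

With strict preferences and unrestricted cycles, Top Trading Cycles (TTC) is such a rule [6]. Real programs, however, allow only short cycles, care about the number of transplants, and face ties. This leads to three questions.

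- **Q1:** If cycles must be short, can a deterministic mechanism respect improvement and still guarantee some trade?
- **Q2:** Can a lottery respect improvement while keeping the number of trades close to the maximum? Can it also be strategy-proof?
- **Q3:** If cycles are unrestricted but preferences have ties, can a Pareto-efficient core mechanism respect improvement?

### 1.1 Our contribution.

Theorem 1 answers Q1 negatively for every bound on the cycle length. Our main result, Theorem 2, answers Q2 for pairwise exchange up to a polylogarithmic factor:

> *For pairwise exchange among $n$ agents, there is an individually rational randomized mechanism that respects improvement, is strategy-proof for every agent, and achieves an $O(\log^4 n)$-approximation to the maximum number of trading agents.*

The mechanism is also approximately stable. In every mutually acceptable pair, one of the two agents has probability $\Omega(1/\log^4 n)$ of getting a partner at least as good as the other member of the pair.

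For comparison, pairing the agents at random and carrying out the acceptable swaps has both incentive properties, but loses a factor of order $n$. We know of no earlier sublinear guarantee under either property when agents rank their partners.

Theorem 2 is an existence result. Its constants are very large, and although its probabilities are given by a finite formula, we do not know how to evaluate them in polynomial time.

The proof starts from a smooth version of a stable matching, in which each agent has only a small effect on her own options. We cancel this effect exactly by expanding the solution as a power series and discarding the terms in which an agent occurs twice. The main work is to show that the remaining terms, suitably weighted, still add up to about the original solution.

Finally, Theorem 3 answers Q3 affirmatively, with a deterministic mechanism that runs in polynomial time and is weakly group strategy-proof.

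### 1.2 Related work.

Respecting improvement was introduced by Balinski and Sönmez [5]. Hatfield et al. [9] showed that no stable mechanism respects improvements of schools. For housing markets, Biró et al. [6] established the property for the strict core and for competitive allocations. They also showed that it fails for these solution concepts when cycles are bounded. Further set-valued results are in [22, 23].

Klaus et al. [14] use the property to characterize TTC under strict preferences. Ehlers [7] proves it for TTC with fixed tie-breaking, which is not Pareto-efficient. Efficient strategy-proof mechanisms for ties are known [2, 11, 13, 18, 21]. What Theorem 3 adds to them is respecting improvement. Its use of confluence follows Plaxton [18].

For pairwise exchange, Roth et al. [20] obtain both of our incentive properties when all acceptable partners are equally good. Once partners are ranked, strategy-proofness for all agents conflicts with stability [19]. It also conflicts with efficiency and individual rationality [1, 17], even for lotteries [4]. Approximate incentive guarantees are available through large-market or privacy arguments [3, 12]. We share with those works the idea that an agent should face a menu she cannot influence. We keep the incentives exact and approximate the objective instead.

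Several tools in Section 4 have classical sources. Removing a vertex's influence on itself is the idea behind self-avoiding walk trees [8, 25]. Invariant half-planes for matching recursions go back to Heilmann and Lieb [10]. Substitutions that annihilate squares are used in multilinear monomial detection [15]. Our weights are those of truncated Borel summation.

### 1.3 Organization.

Section 2 gives the definitions. Sections 3, 4 and 5 treat Q1, Q2 and Q3, respectively, and can be read independently. Section 6 lists open problems.

## 2. Preliminaries.

### 2.1 Housing markets.

A *housing market* $H$ consists of a set $N$ of $n\ge2$ agents and a weak order on $N$ for each agent. Houses are named after their owners. We write $q\prec_p r$ if $p$ prefers $r$ to $q$, and $q\preceq_p r$ if she weakly prefers it. House $q$ is *acceptable* to $p$ if $p\preceq_p q$.

An *allocation* is a permutation $X$ of $N$ such that $X(p)$ is acceptable to $p$ for every $p$. Individual rationality is thus part of the definition. Agent $p$ *trades* if $X(p)\ne p$.

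An allocation is in the *core* if there is no cycle of agents each of whom prefers the next agent's house to her allotment. It is *Pareto-efficient* if no allocation is weakly better for all agents and strictly better for one.

In *pairwise exchange*, cycles have length at most two. Allocations are then the matchings of the graph whose *edges* are the mutually acceptable pairs. This is the roommates model, and the bipartite case is the marriage model.

### 2.2 Mechanisms and improvements.

A market $H'$ is a *$p$-improvement* of $H$ if the preferences of $p$ are unchanged and, for every $q\neq p$:

1. the order of $q$ on $N\setminus\{p\}$ is unchanged;
2. $r\prec_q p$ implies $r\prec'_q p$, and $r\preceq_q p$ implies $r\preceq'_q p$.

A *mechanism* maps each market on $N$ to an allocation, or to a lottery over allocations. Agent $p$ *weakly prefers* one lottery to another if, for every house $h$, the first gives her at least as high a probability of a house at least as good as $h$.

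A mechanism *respects improvement* if $p$ always weakly prefers the outcome for a $p$-improvement of $H$ to the outcome for $H$. It is *strategy-proof* if every agent weakly prefers the truthful outcome to any outcome she can get by misreporting. A deterministic mechanism is *weakly group strategy-proof* if no coalition can make all its members strictly better off by misreporting.

We fix a linear order on $N$ for breaking ties.

## 3. Deterministic mechanisms with bounded cycles.

**Theorem 1.** *Let $\ell\ge2$. There is a set of agents for which no deterministic mechanism with cycles of length at most $\ell$ both respects improvement and makes some agent trade whenever this is feasible. The same holds with strategy-proofness in place of respecting improvement.*

*Proof.* Take agents $1,2,3$ and join each ordered pair of them by a directed path. The inner vertices of the paths are new agents. An arc means that its tail prefers the house at its head to her own. No other house of another agent is acceptable.

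The paths $1\to2$, $3\to2$ and $1\to3$ have length $\ell-1$, and the other three have length one. Agent 1 prefers her path to 2, agent 2 her path to 3, and agent 3 her path to 1.

The two cycles through all three agents have lengths $\ell+1$ and $2\ell-1$, so they are infeasible. The feasible trading cycles are $C_{12},C_{23},C_{31}$, where $C_{ij}$ consists of the two paths between $i$ and $j$.

A cycle through agent $i$ can be destroyed by deleting its arc into $i$, which reverses an $i$-improvement. It can also be destroyed by deleting its arc out of $i$, which is a misreport. Under the respective hypothesis, such a deletion cannot benefit $i$.

Destroy $C_{12}$ at agent 1, and then $C_{23}$ at agent 3. The mechanism must choose $C_{31}$, giving agent 3 her favourite house. It must therefore choose $C_{31}$ already after the first deletion. Agent 1 trades there, so she trades in the original market.

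The same argument applies to agents 2 and 3. But the three feasible cycles intersect pairwise, and each contains only two of these agents, a contradiction. ∎

## 4. Lotteries for pairwise exchange.

**Theorem 2.** *For pairwise exchange among $n$ agents, there are a randomized mechanism and a number $\alpha=O(\log^4 n)$ with the following properties.*

1. *The mechanism respects improvement and is strategy-proof.*
2. *For every edge, one of its two agents is matched, with probability at least $1/\alpha$, to a partner she weakly prefers to the other agent of the edge.*
3. *The expected number of trading agents is at least $1/(2\alpha)$ times the maximum possible.*

We define the mechanism in Section 4.1. Section 4.2 derives the theorem from one analytic estimate, which is proved in Section 4.3.

### 4.1 Description of mechanism SR-Lottery.

**Parameters.** Put

$$m=\max\{2,\lceil\log_2n\rceil\},\qquad \beta=1-\frac1m,\qquad M=200m,$$

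$$\theta=\frac{10^{-6}}m,\qquad \rho=\frac{40}\theta,\qquad \delta=\frac{\theta}{32\rho M}.$$

These depend only on $n$, and $\delta=\Theta(m^{-3})$.

**Lists.** The *list* of $p$ contains the other agents acceptable to her, best first, with ties broken by the fixed order. The mechanism uses only the lists. Let $D(p)$ be the set of agents whose lists contain $p$. For $q$ on the list of $p$, let $B(p,q)$ be the set of members of $D(p)$ that precede $q$ on that list.

**Availabilities.** Introduce a variable $z_v$ for each agent $v$. For $S\subseteq D(p)$ and for $q$ on the list of $p$, consider the equations

$$Y_{p,S}=1+\delta\sum_{r\in S}z_r\,a_{rp},\qquad a_{pq}=Y_{p,B(p,q)}^{-\beta}.\tag{1}$$

One may read $a_{pq}$ as the availability of $p$ to $q$. It is low when many agents whom $p$ ranks above $q$ are available to her.

We use two solutions of (1).

- There is a unique solution in formal power series in the $z_v$. Indeed, the terms of degree $k$ of each $a_{pq}$ are determined by terms of lower degree. Unstarred symbols denote this solution.
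- When all $z_v=1$, there is a unique solution in positive reals. Indeed, the induced map on the vector $(\log a_{pq})$ is a contraction with factor $\beta$ in the maximum norm. We denote this solution by $a^*_{pq}$ and $Y^*_{p,S}$. It satisfies $a^*_{pq}\le1$ and $1\le Y^*_{p,S}\le n$.

**Evaluating a series.** For a power series $g$ and a set $A\subseteq N$, let $g_A$ be the coefficient of $\prod_{v\in A}z_v$. Define

$$\Lambda(g)=\sum_{A\subseteq N}\lambda_{|A|}\,g_A,\qquad \lambda_k=\int_0^M e^{-t}\frac{t^k}{k!}\,dt.$$

The functional $\Lambda$ is linear, and it vanishes on every multiple of a square $z_v^2$.

**Mechanism SR-Lottery.** Draw a matching that contains each edge $\{p,q\}$ with probability

$$x_{pq}=\frac{\delta}{4m}\,\Lambda(z_pz_q\,a_{pq}a_{qp}).\tag{2}$$

Lemma 2 shows that such a lottery exists.

### 4.2 Correctness of mechanism SR-Lottery.

Call a series *basic* if it has the form

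$$g=\Big(\prod_{v\in A}z_v\Big)Y_1^{-b_1}Y_2^{-b_2}Y_3^{-b_3},$$

where $A$ is a set of at most three agents, each $Y_i$ is one of the series $Y_{p,S}$, and $0\le b_i\le2$. Put $g^*=\prod_i(Y_i^*)^{-b_i}$, so that $n^{-6}\le g^*\le1$.

**Lemma 1.** *Every basic series satisfies $\frac12g^*\le\Lambda(g)\le\frac32g^*$. In particular, $\Lambda(g)>0$.*

We first use this estimate to obtain feasibility and the approximation guarantee.

**Lemma 2.** *The numbers $x_{pq}$ are the edge probabilities of a lottery over matchings. This lottery has properties 2 and 3 of Theorem 2 with $\alpha=32m/\delta$.*

*Proof.* Let $q_1,\dots,q_d$ be the neighbours of $p$ in the order of her list, and put $t_i=Y^*_{p,\{q_1,\dots,q_i\}}$. Then $t_0=1$, $t_i\le(1+\delta)t_{i-1}$, and

$$\delta a^*_{pq_i}a^*_{q_ip}=(t_i-t_{i-1})\,t_{i-1}^{-\beta}.$$

This number lies between $\int_{t_{i-1}}^{t_i}t^{-\beta}dt$ and $1+\delta$ times that integral. Also $\int_1^nt^{-\beta}dt=m(n^{1/m}-1)\le m$. By Lemma 1, each $x_{pq}$ is positive and

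$$\sum_qx_{pq}\le\frac1{4m}\cdot\frac32(1+\delta)m\le\frac12.$$

Process the edges one at a time. Give each edge $e$ a subset of $[0,1]$ of measure $x_e$, disjoint from the sets already given to adjacent edges. This is possible because those sets have total measure at most $1-2x_e$. A uniform point of $[0,1]$ then selects a matching with the required probabilities.

Now consider an edge $\{p,q\}$. If $Y^*_{p,B(p,q)}$ and $Y^*_{q,B(q,p)}$ are both at most 2, then $a^*_{pq}a^*_{qp}\ge1/4$, so $x_{pq}\ge\delta/(32m)$. Otherwise, say $Y^*_{p,B(p,q)}>2$. Then

$$\sum_{r\in B(p,q)}x_{pr}\ge\frac1{8m}\int_1^2t^{-\beta}dt\ge\frac1{16m}.$$

This proves property 2. Applying it to each edge of a maximum matching gives property 3. ∎

For the incentive properties, write $g\equiv g'$ if $g-g'$ lies in the ideal generated by the squares $z_v^2$. If $Y$ has constant term 1, then for every series $u$ and every real $c$,

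$$(Y+z_vu)^c\equiv Y^c+c\,z_vu\,Y^{c-1}.\tag{3}$$

Define the *menu* of $p$ to be the set function

$$F_p(S)=\tfrac14\,\Lambda\big(z_p(Y_{p,S}^{1/m}-1)\big),\qquad S\subseteq D(p).$$

**Lemma 3.** *The menu $F_p$ does not depend on the list of $p$. It is increasing and submodular, and $F_p(\emptyset)=0$. For every edge $\{p,q\}$,*

$$x_{pq}=F_p(B(p,q)\cup\{q\})-F_p(B(p,q)).\tag{4}$$

*Proof.* Let a bar denote the substitution $z_p=0$. For every series $u$ we have $z_pu\equiv z_p\bar u$. Hence $F_p$ depends only on the series $\bar a_{qp}$ with $q\in D(p)$.

After this substitution, the equations (1) for the $\bar a_{rq}$ with $r,q\ne p$ are exactly those of the market with $p$ deleted. Moreover,

$$\bar a_{qp}=\Big(1+\delta\sum_{r\in B(q,p)}z_r\bar a_{rq}\Big)^{-\beta}.\tag{5}$$

Neither $D(p)$ nor any of these series depends on the list of $p$.

For $q\in D(p)\setminus S$, rule (3) gives

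$$F_p(S\cup\{q\})-F_p(S)=\frac\delta{4m}\Lambda\big(z_pz_q\,a_{qp}Y_{p,S}^{-\beta}\big).\tag{6}$$

This is positive by Lemma 1. For $S=B(p,q)$ it equals (2), which proves (4).

If we add to $S$ another agent $r\in D(p)\setminus(S\cup\{q\})$, then by (3) the right side of (6) changes by

$$-\frac{\beta\delta^2}{4m}\Lambda\big(z_pz_qz_r\,a_{qp}a_{rp}Y_{p,S}^{-\beta-1}\big).$$

This is negative by Lemma 1, so $F_p$ is submodular. ∎

**Lemma 4.** *Let $F'_p$ be the menu of $p$ in a $p$-improvement of $H$. Then $D(p)\subseteq D'(p)$, and $F'_p(S)\ge F_p(S)$ for all $S\subseteq D(p)$.*

*Proof.* The new lists arise from the old ones by steps of two kinds. Either $p$ is appended to the list of some agent $q$, or $p$ is swapped with the agent $r$ just before her on that list. It suffices to consider one step.

Neither kind of step changes the market with $p$ deleted. By (5), among the series $\bar a_{vp}$, only $\bar a_{qp}$ is affected. So $F_p(S)$ is unchanged when $q\notin S$, which settles the first kind of step. A swap with $r\notin D(q)$ does not affect (5) at all.

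It remains to consider a swap with $r\in D(q)$ and a set $S\ni q$. Put $B=B(q,p)\setminus\{r\}$. By (5) and (3),

$$\bar a'_{qp}-\bar a_{qp}\equiv\beta\delta\,z_r\,\bar a_{rq}\,\bar Y_{q,B}^{-\beta-1}.$$

Apply (6) to $S\setminus\{q\}$ in both markets and subtract. The factor $z_p$ allows us to insert and remove bars, so

$$F'_p(S)-F_p(S)=\frac{\beta\delta^2}{4m}\Lambda\big(z_pz_qz_r\,a_{rq}Y_{q,B}^{-\beta-1}Y_{p,S\setminus\{q\}}^{-\beta}\big).$$

This is positive by Lemma 1. ∎

*Proof of Theorem 2.* By Lemma 2, only property 1 remains. Fix an agent $p$ and a house $h$. If $h\preceq_p p$, then a truthful $p$ always gets a house at least as good as $h$. So assume $p\prec_p h$, and let $U$ be the set of houses at least as good as $h$.

The set $U$ is an initial segment of her true list. By (4), she receives a house in $U$ with probability $F_p(U\cap D(p))$. By Lemmas 3 and 4, this probability does not decrease under a $p$-improvement.

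Now suppose she reports another list, with associated sets $\tilde B(p,q)$. Her menu is unchanged. Let $W$ consist of the members of $U\cap D(p)$ on the reported list. By (4) and submodularity, her probability of receiving a house in $U$ is at most

$$\sum_{q\in W}\Big[F_p\big((\tilde B(p,q)\cap W)\cup\{q\}\big)-F_p\big(\tilde B(p,q)\cap W\big)\Big]=F_p(W)\le F_p(U\cap D(p)).$$

Hence the mechanism is strategy-proof. ∎

### 4.3 Proof of the main estimate.

Fix a basic series $g$, and let $g_k$ be its homogeneous part of degree $k$. We express $\Lambda(g)$ as an expectation over random complex values of the variables. We then show that such values typically disturb the positive solution of (1) very little.

**Lemma 5.** *There is a complex random variable $Z$ with $|Z|\le\rho$ such that*

$$\mathbb EZ=1,\qquad \mathbb EZ^k=0\ \ (k\ge2),\qquad \mathbb E|Z-1|\le\theta/4.$$

*Proof.* Put $\gamma=8/\rho^2$, $c_1=1/\rho$, and $c_k=-(1-\gamma)/(\gamma\rho^k)$ for $k\ge2$. Since $\rho\ge4$, we have $\sum_k|c_k|\le\frac14+\frac16<\frac12$. Hence

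$$\frac1{2\pi}\Big(1+2\sum_{k\ge1}c_k\cos k\varphi\Big)$$

is a probability density on $[0,2\pi]$.

Let $Z=1$ with probability $1-\gamma$. Otherwise let $Z=\rho e^{\mathrm i\varphi}$, with $\varphi$ drawn from this density. Then $\mathbb EZ^k=1-\gamma+\gamma\rho^kc_k$, which gives the stated moments. Finally, $\mathbb E|Z-1|\le\gamma(\rho+1)\le10/\rho=\theta/4$. ∎

Let $\mathbf Z=(Z_v)_{v\in N}$ be independent copies of $Z$. A monomial in $\mathbf Z$ has expectation 1 if it is squarefree, and 0 otherwise. Therefore

$$\Lambda(g)=\sum_k\lambda_k\,\mathbb E\,g_k(\mathbf Z).\tag{7}$$

**The hyperbolic metric.** Let $\mathbb H=\{y:\operatorname{Re}y>0\}$, with the distance $d$ given by the length element $|dy|/\operatorname{Re}y$. This metric is complete, and its balls are geodesically convex. By the Schwarz–Pick lemma, holomorphic maps $\mathbb H\to\mathbb H$ do not increase $d$.

We also use two elementary facts, with principal branches throughout.

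- Both $|\log y-\log y'|$ and $|\log\operatorname{Re}y-\log\operatorname{Re}y'|$ are at most $d(y,y')$.
- The map $y\mapsto y^{-\beta}$ preserves $\mathbb H$ and multiplies lengths by at most $\beta$. This holds because $\cos(\beta\arg y)\ge\cos(\arg y)$.

Products of copies of $\mathbb H$ carry the maximum metric.

**A rescaled system.** Let $I$ consist of all pairs $(p,B(p,q))$, together with the three pairs $(p,S)$ occurring in $g$. Then $|I|\le2n^2$. For $i=(p,S)\in I$ and $r\in S$, write $i(r)=(r,B(r,p))$, which is again in $I$.

For $\omega\in\mathbb H$ and $y\in\mathbb H^I$, define

$$T^\circ(y)_i=\omega+\delta\sum_{r\in S}y_{i(r)}^{-\beta},\qquad T(y)_i=\omega+\delta\sum_{r\in S}Z_r\,y_{i(r)}^{-\beta}.$$

If a tangent vector satisfies $|dy_i|\le\operatorname{Re}y_i$ for all $i$, then

$$|d(y_i^{-\beta})|\le\beta\operatorname{Re}(y_i^{-\beta})\quad\text{for all }i.\tag{8}$$

Summing gives $|dT^\circ_i|\le\beta\operatorname{Re}T^\circ_i$. Thus $T^\circ$ is a contraction of $\mathbb H^I$ with factor $\beta$.

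Let $y^\circ(\omega)$ be its fixed point. It is holomorphic in $\omega$, being a locally uniform limit of iterates. It satisfies $\operatorname{Re}y^\circ_i(\omega)\ge\operatorname{Re}\omega$ and is real for real $\omega$. In particular, $y^\circ(1)$ is the positive solution $Y^*$.

For integers $j\ge-1$, put $\omega_j=2^{j/(1+\beta)}$. Call level $j$ *good* if every $i=(p,S)\in I$ satisfies

$$\delta\sum_{r\in S}|Z_r-1|\;y^\circ_{i(r)}(\omega_j)^{-\beta}\le\theta\,y^\circ_i(\omega_j).\tag{9}$$

Let $J\ge-1$ be the least integer such that all levels $j\ge J$ are good, and put $\sigma=2^J$.

**Lemma 6.** *We always have $\sigma<2n$. For every $j\ge0$,*

$$\Pr(\sigma=2^j)\le2n^2e^{-4M2^j}.$$

*Proof.* Fix $i$ and $j$. Let $\Xi$ be the left side of (9), and let $t=y_i^\circ(\omega_j)\ge\omega_j$. The summands of $\Xi$ are independent and lie in $[0,L]$, where

$$L=2\rho\delta\,\omega_j^{-\beta}=\frac{\theta\,\omega_j^{-\beta}}{16M}.$$

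If $2^j\ge n$, then $\Xi\le nL\le\theta\omega_j$, so the level is good. This proves the first claim.

Lemma 5 and the fixed-point equation give $\mathbb E\Xi\le\theta t/4$. Since $e^u\le1+2u$ on $[0,1]$, we get $\mathbb Ee^{\Xi/L}\le e^{\theta t/(2L)}$. By Markov's inequality,

$$\Pr(\Xi>\theta t)\le e^{-\theta t/(2L)}\le e^{-8M2^j}.$$

If $\sigma=2^j$ with $j\ge0$, then level $j-1$ is not good. A union bound over $I$ finishes the proof. ∎

**Lemma 7.** *For every value of $\mathbf Z$, the series $\sum_kg_k(\mathbf Z)w^{-k}$ converges for $|w|>8n$. It extends to a holomorphic function $f$ on*

$$\Omega=\{|w|>8n\}\cup\{\operatorname{Re}w>\sigma\},$$

*and $|f|\le3^6(2\rho)^3$ on $\Omega$. If $\sigma=1/2$, then*

$$f(1)=g^*e^{\xi}\prod_{v\in A}Z_v\quad\text{for some }\xi\text{ with }|\xi|\le0.12.$$

*Proof.* We solve the system separately on the two parts of $\Omega$, and then check that the solutions agree.

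*Large $|w|$.* For $|w|>8n$, consider

$$\hat y_i=1+\frac\delta w\sum_{r\in S}Z_r\,\hat y_{i(r)}^{-\beta}.\tag{10}$$

On the polydisc $|\hat y_i-1|\le1/2$, each power $\hat y_i^{-\beta}$ has modulus at most 2 and derivative of modulus at most 4. Since $\delta\rho\le1$, the right side of (10) maps the polydisc into itself and is a Euclidean contraction with factor $1/2$.

Its unique fixed point is holomorphic in $1/w$, including at $1/w=0$. By uniqueness of the formal solution, its Taylor series is the solution of (1) with $z=\mathbf Z/w$. This proves convergence. The bound on $f$ holds here because $|\hat y_i|\ge1/2$.

*The half-plane.* Let $\operatorname{Re}w>\sigma$ and put $\omega=w^{1/(1+\beta)}$. Then $|\arg\omega|<\pi/3$. Choose $j\ge J$ with $2^j\le|w|<2^{j+1}$. Following a circular arc and then the real axis shows that

$$d(\omega,\omega_j)\le2\pi/3+\ln2<3.$$

By Schwarz–Pick, $y^\circ(\omega)$ is within distance 3 of $y^\circ(\omega_j)$.

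Let $\mathcal B$ be the closed ball of radius $\eta=1/50$ around $y^\circ(\omega)$. For $y\in\mathcal B$, both $y$ and $T^\circ(y)$ are within distance 4 of $y^\circ(\omega_j)$. Since level $j$ is good,

$$\delta\sum_{r\in S}|Z_r-1|\,|y_{i(r)}^{-\beta}|\le e^8\theta\operatorname{Re}T^\circ(y)_i\le\tau\operatorname{Re}T^\circ(y)_i,\qquad\tau=\frac1{100m}.\tag{11}$$

Consequently $\operatorname{Re}T(y)_i\ge(1-\tau)\operatorname{Re}T^\circ(y)_i$. The straight segment from $T^\circ(y)_i$ to $T(y)_i$ has hyperbolic length at most $\tau/(1-\tau)\le2\tau$. Since $\beta\eta+2\tau=\eta$, the map $T$ sends $\mathcal B$ into itself.

For a tangent vector as in (8), inequality (11) gives

$$|dT_i|\le\beta(1+\tau)\operatorname{Re}T_i^\circ\le\beta\,\frac{1+\tau}{1-\tau}\operatorname{Re}T_i.$$

The last factor is at most $(1-1/m)(1+3\tau)<1$. So $T$ is a contraction of $\mathcal B$, at a rate independent of $w$. Its iterates starting from $y^\circ(\omega)$ converge locally uniformly in $w$ to a fixed point $y(w)\in\mathcal B$, which is therefore holomorphic.

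Let $y_1,y_2,y_3$ be the coordinates of $y(w)$ that occur in $g$. On the half-plane, define

$$f(w)=\prod_{v\in A}\frac{Z_v}w\;\prod_{i=1}^3\omega^{b_i}y_i^{-b_i}.$$

We have $|w|>1/2$ and $|y_i|\ge e^{-\eta}\operatorname{Re}\omega\ge|\omega|/3$, which gives the bound on $f$. If $\sigma=1/2$, then at $w=1$ we have $|\log y_i-\log Y_i^*|\le\eta$. This gives the formula for $f(1)$ with $|\xi|\le6\eta$.

*Agreement.* For real $w\to\infty$, the fixed-point equation shows that $y_i(w)-\omega\to0$ for every $i\in I$. Thus, for large real $w$, the vector $y(w)/\omega$ solves (10) and lies in the polydisc. The two definitions of $f$ agree for these $w$. The two parts of $\Omega$ have a connected intersection, so the definitions agree on all of it. ∎

*Proof of Lemma 1.* Put $V=\sum_k\lambda_kg_k(\mathbf Z)$. By Lemma 7 and Cauchy's estimate, $|g_k(\mathbf Z)|$ grows at most exponentially in $k$, uniformly in $\mathbf Z$. Since $\lambda_k\le M^k/k!$, equation (7) gives $\Lambda(g)=\mathbb EV$.

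Let $\Gamma$ be the positively oriented boundary of

$$\{w:|w|\le16n,\ \operatorname{Re}w\le3\sigma/2\}.$$

This curve and its exterior lie in $\Omega$, so $g_k(\mathbf Z)=\frac1{2\pi\mathrm i}\oint_\Gamma f(w)w^{k-1}dw$. Also $\sum_k\lambda_kw^k=\int_0^Me^{t(w-1)}dt$. Therefore

$$V=\frac1{2\pi\mathrm i}\oint_\Gamma f(w)\,\frac{e^{M(w-1)}-1}{w(w-1)}\,dw.\tag{12}$$

The curve has length at most $32\pi n$. On it, $|w|\ge3/4$ and $|w-1|\ge1/4$, because $\sigma\ge1/2$ is a power of two. Hence

$$\frac1{2\pi}\oint_\Gamma\frac{|f(w)|}{|w(w-1)|}\,|dw|\le5\cdot10^5\,n\rho^3\le e^{35m}.\tag{13}$$

*The case $\sigma=1/2$.* Here the point $w=1$ lies outside $\Gamma$. Expanding the contour to infinity shows that the term $-1$ in the numerator of (12) contributes exactly $f(1)$. On $\Gamma$ we have $|e^{M(w-1)}|\le e^{-M/4}$. By (13),

$$|V-f(1)|\le e^{35m-M/4}=e^{-15m}.$$

Put $P=\prod_{v\in A}Z_v$. By Lemma 7, $|f(1)-g^*|\le g^*(0.13+1.13\,|P-1|)$. By independence, $\mathbb E|P-1|\le(1+\theta/4)^3-1\le\theta$. So this case contributes at most $0.14g^*+e^{-15m}$ to $\mathbb E|V-g^*|$.

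*The case $\sigma\ge1$.* Here (12) and (13) give $|V|\le2e^{35m+3M\sigma/2}$. By Lemma 6 and $g^*\le1$, this case contributes at most

$$\sum_{j\ge0}2n^2e^{-4M2^j}\Big(2e^{35m+3M2^j/2}+1\Big)\le e^{-M}.$$

Since $g^*\ge n^{-6}\ge e^{-5m}$, we conclude that

$$|\Lambda(g)-g^*|\le0.14g^*+e^{-15m}+e^{-M}\le g^*/2.\qquad∎$$

## 5. Housing markets with ties.

We now allow cycles of any length. In this setting no randomization is needed.

**Theorem 3.** *For housing markets with weak orders, there is a deterministic polynomial-time mechanism that respects improvement, is weakly group strategy-proof, and always selects a Pareto-efficient core allocation.*

### 5.1 Description of mechanism HM-Blocks.

At each stage, every remaining agent holds one remaining house. Let $\operatorname{top}(q)$ be the set of remaining houses that $q$ likes best. Draw an arc from $q$ to each agent who holds a house in $\operatorname{top}(q)$.

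Each remaining agent is *free* or *settled*, and the remaining agents are partitioned into *blocks*. We maintain three invariants.

- A free agent holds her own house and forms a block by herself.
- A settled agent $q$ holds a house in $\operatorname{top}(q)$.
- Every block of settled agents is strongly connected.

Initially, all agents are free.

The *exit* of the block of a free agent $q$ is the pair $(q,h)$, where $h$ is the first house of $\operatorname{top}(q)$ in the fixed order. The exit of a settled block is the lexicographically first pair $(q,h)$ such that $q$ is in the block and $h\in\operatorname{top}(q)$ is held outside it, if such a pair exists. A block with exit $(q,h)$ *points* to the block that holds $h$.

While agents remain, perform any of the following moves.

- **Remove.** A settled block without an exit leaves with the houses it holds.
- **Merge.** A cycle of settled blocks becomes one block.
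- **Trade.** Take a cycle of blocks, possibly a loop, that contains a free agent. Within each block, take the lexicographically first shortest path from the holder of the house pointed at to the agent of the exit. These paths and the exits form a cycle of agents, each of whom takes the house held by the next. All agents of these blocks become settled singleton blocks.

Each move preserves the invariants, and some move is always available. There are at most $n$ trades, since each settles a free agent. Every other move decreases the number of blocks. Hence there are $O(n^2)$ moves, each computable in polynomial time.

### 5.2 Correctness of mechanism HM-Blocks.

**Lemma 8.** *The outcome does not depend on the order of the moves.*

*Proof.* Each block points to at most one block, so two distinct available moves involve disjoint sets of blocks.

Performing one move leaves the blocks and holdings of the other unchanged. Every agent $q$ in the other move has a house of $\operatorname{top}(q)$ held within that move's blocks. So $\operatorname{top}(q)$ can only shrink, by losing houses held elsewhere. The exits and internal arcs of those blocks are therefore unchanged.

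Thus the two moves commute. Newman's lemma [16] states that a terminating system in which any two available moves can be continued to a common state has a unique final state. This proves the claim. ∎

*Proof of Theorem 3.* The final house of an agent is as good as the best house remaining when she becomes settled. A house is never removed while its owner is free.

*Core.* If $q$ prefers the house of $r$ to her final house, then that house was removed before $q$ became settled. So $r$ became settled strictly before $q$. This rules out blocking cycles, including those of length one, so the outcome is also individually rational.

*Efficiency.* Let $X$ be the outcome, and let $X'$ be weakly better for every agent. Let $C_1,C_2,\dots$ be the blocks in order of removal. For $q\in C_i$, every house at least as good as $X(q)$ either left with an earlier block, or lies in $X(C_i)$ and is tied with $X(q)$. By induction on $i$, we get $X'(C_i)=X(C_i)$, and no member of $C_i$ is strictly better off.

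*Weak group strategy-proofness.* Fix a coalition, and stop a truthful run just before the first trade involving one of its members, say $q$. The moves made so far do not depend on the coalition's reports. By Lemma 8, after any joint misreport we may begin with the same moves, so $q$ receives a house that still remains. Under truthful reports she receives a best such house. Hence she does not gain.

*Respecting improvement.* Let $H'$ be a $p$-improvement of $H$. In $H'$, perform moves not involving $p$ for as long as possible, and let $R$ be the set of houses then remaining. The next move must be a trade involving $p$. So in $H'$ she obtains a best house of $R$.

We claim that the same initial moves can be made in $H$. Throughout them, $p$ holds her own house. Consider an agent $q$ in one of these moves. Her set $\operatorname{top}'(q)$ in $H'$ contains a house other than that of $p$, namely the one she holds or points to. By the definition of a $p$-improvement, her set $\operatorname{top}(q)$ in $H$ is then either $\operatorname{top}'(q)$ or $\operatorname{top}'(q)\setminus\{p\}$.

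No exit used in the move names the house of $p$. So the blocks of the move have the same exits and internal arcs in $H$, and a block without an exit still has none. The claim follows by induction.

By Lemma 8, the house that $p$ receives in $H$ belongs to $R$. She therefore weakly prefers her outcome in $H'$. ∎

## 6. Summary and further research.

The table shows what can be achieved, for weak orders, by mechanisms that respect improvement and are strategy-proof.

| Cycle length | Mechanism | Guarantee |
|---|---|---|
| Any fixed bound | Deterministic | Not even one exchange (Theorem 1) |
| At most two | Randomized | $O(\log^4 n)$-approximate size and stability (Theorem 2) |
| Unrestricted | Deterministic | Pareto-efficient core allocation in polynomial time (Theorem 3) |

Three questions remain open.

1. Can the factor in Theorem 2 be made constant, and can such a lottery be sampled in polynomial time?
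2. Does Theorem 2 extend to cycles of length three? Our argument uses the fact that one agent contributes little to any other agent's options. This can fail when many cycles share two agents.
3. Does the core admit a single-valued selection that respects improvement for the partially ordered preferences studied in [22]?
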